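\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ncsp}{\textsf{\textup{\#CSP}}(\Gamma)}
\newcommand{\fp}{\textsf{\textup{FP}}}
\newcommand{\np}{\textsf{\textup{NP}}}
\newcommand{\nump}{\textsf{\textup{\#P}}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\ph}{\varphi}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title{A Short Proof of the Effective Dichotomy for the\\
       Counting Constraint Satisfaction Problem}
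\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bulatov (2008) proved that, for every finite constraint
language $\Gamma$, the counting problem $\ncsp$ is either in $\fp$ or
$\nump$-complete. Dyer and Richerby (2010) showed that the dividing
line is a property called \emph{strong balance}, and that this
property can be decided in $\np$. We give a short proof of their
theorem. We show that $\Gamma$ is strongly balanced if, and only if,
it is preserved by a single permutation of the fourth power of the
domain that satisfies two identities. This \emph{exchange map} is the
$\np$ certificate, it contains a Mal'tsev polymorphism, and it removes
the need to simulate existential quantifiers. We prove hardness by a
direct reduction from counting independent sets in bipartite graphs,
whose $\nump$-completeness is the only result we assume. In
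particular, we do not use the dichotomies of Dyer and Greenhill or of
Bulatov and Grohe. For the tractable case, we give a condensed proof
based on algorithms of Lagerkvist and of Cai, Chen and Lu.
\end{abstract}


\section{Introduction}

In a constraint satisfaction problem, variables must be given values
from a finite domain $D$, so that specified tuples of variables lie in
specified relations. If the relations come from a fixed finite set
$\Gamma$, the \emph{constraint language}, and we ask for the number of
solutions, we obtain the problem $\ncsp$. For example, disequality on
three values gives the problem of counting 3-colourings, which is
$\nump$-complete. Affine relations over a finite field give the
problem of counting solutions to linear equations, which is in $\fp$.

Bulatov~\cite{Bulatov} proved, using deep results of universal
algebra, that every language behaves in one of these two ways. Dyer
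and Richerby~\cite{DR} found an elementary proof and made the
dichotomy effective. Their theorem states that $\ncsp$ is in $\fp$ if
$\Gamma$ is \emph{strongly balanced}, that it is $\nump$-complete
otherwise, and that strong balance can be decided in $\np$.

Parts of their argument have since been improved. Cai, Chen and
Lu~\cite{CCL} extended the theorem to non-negative weights. In doing
so, they found a simpler counting procedure and showed that strong
balance can be defined without quantifiers. Lin and Wang~\cite{LW}
proved the equivalence of several notions of balance without the
assumption $\fp\neq\nump$, which is made in the decidability proof
of~\cite{DR}. Cai and Chen~\cite{CC} obtained a dichotomy for complex
weights, and Liu and Meng~\cite{LM} showed that it is decidable. Most
recently, Lagerkvist~\cite{Lagerkvist} gave a simpler and faster
version of the algorithm of Bulatov and Dalmau~\cite{BD06} for
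Mal'tsev constraints, on which the counting procedures rely.

The shortest proof that we can assemble from these sources still needs
four ingredients besides its algorithm. These are a construction of a
Mal'tsev polymorphism, an argument that disposes of existential
quantifiers, a separate analysis of automorphisms for decidability,
and the hardness theorem of Bulatov and Grohe~\cite{BG}. The last is
a substantial dichotomy in its own right, extending that of Dyer and
Greenhill~\cite{DG}; see~\cite{GT} for another proof. Here we replace
the first three ingredients by one counting argument, and the fourth
by a direct reduction. The result is a complete proof of Dyer and
Richerby's theorem in a few pages.

\subsection{Our proofs}

Strong balance asks that certain matrices of solution counts be block
diagonal, with blocks of rank one. We express this by one identity of
degree four, which says that two sets of quadruples of solutions have
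equal size. Inclusion--exclusion then produces a permutation of $D^4$,
the \emph{exchange map}, that carries one set to the other for all
formulae at once. The counting technique is due to
Lov\'asz~\cite{Lovasz}. Dyer and Richerby applied it to an identity of
degree six, obtaining an automorphism of the sixth power of
$(D,\Gamma)$ for each choice of four domain elements, and related
tests appear in~\cite{CCL,LM}. Our contribution is to obtain a single
map, from which the Mal'tsev polymorphism and the treatment of
quantifiers can also be read off.

For hardness, we take an unbalanced matrix and consider the squared
cosines of the angles between its rows. Interpolation lets us count
assignments to a graph according to the product of these numbers over
its edges. If $\lambda$ is the largest squared cosine below~$1$, then
each change of direction along a path costs a factor of at most
$\lambda$. By fixing the product, we force every path in a suitable
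family to change direction exactly once, and such assignments encode
the independent sets of a bipartite graph. Gram matrices and
interpolation are standard in this area~\cite{DG,BG,CCL}, and our
paths form the usual gadget relating independent sets to minimum cuts
(see~\cite{PB}). We have not seen them combined in this way before.

The algorithmic ideas are not new. We construct a succinct
representation of the solution set by Lagerkvist's
search~\cite{Lagerkvist}, and count using the product formula of Cai,
Chen and Lu~\cite{CCL}. We prove both, using a representation chosen
so that the two steps fit together with no further work.

\subsection{Organisation of the paper}

Section~\ref{sec:defs} fixes notation. Exchange maps are introduced in
Section~\ref{sec:balance}, and the representation of solution sets in
Section~\ref{sec:frame}. Section~\ref{sec:counting} contains the
interpolation that we need. We prove the dichotomy in
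Section~\ref{sec:dichotomy} and its decidability in
Section~\ref{sec:decide}, and close with two questions in
Section~\ref{sec:conclude}.


\section{Definitions and notation}
\label{sec:defs}

\subsection{Relations and constraints}

Let $D$ be a finite domain of size $q$. A \emph{constraint language}
$\Gamma$ is a finite set of relations on $D$. As in~\cite{DR}, we take
it to contain equality. This is harmless, since an equality constraint
can be removed by merging two variables. Except in
Section~\ref{sec:decide}, $D$ and $\Gamma$ are fixed.

A \emph{$\Gamma$-formula} $\Phi$ on a finite set $V$ of variables is a
conjunction of \emph{constraints} $H(v_1,\dots,v_r)$, where
$H\in\Gamma$ and $v_1,\dots,v_r\in V$. Its solutions form a relation
$R_\Phi\subseteq D^V$, and $\ncsp$ is the problem of computing
$|R_\Phi|$ from $\Phi$. A relation is \emph{pp-definable} if it is the
projection of some $R_\Phi$ on a subset of its variables.

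We write $\bx_I$ for the restriction of $\bx\in D^V$ to $I\subseteq V$.
When $V=[n]=\{1,\dots,n\}$, we write $\bx_{<i}$ for
$(x_1,\dots,x_{i-1})$ and $\pr_iR$ for $\{x_i:\bx\in R\}$.

\subsection{Balance}

A non-negative matrix is a \emph{rank-one block matrix} if deleting
its zero rows and columns, and permuting the others, gives a block
diagonal matrix whose blocks are positive and of rank one.
Equivalently,
\begin{equation}\label{eq:rows}
  \text{any two rows that are positive in a common column are
  proportional.}
\end{equation}
Indeed, \eqref{eq:rows} says that the proportionality classes of
non-zero rows have disjoint supports, and these classes give the
blocks.

For $R\subseteq D^V$ and $I,J\subseteq V$, the \emph{balance matrix}
is
\[
  M(\ba,\bc)=\big|\{\bx\in R:\bx_I=\ba,\ \bx_J=\bc\}\big|
  \qquad(\ba\in D^I,\ \bc\in D^J).
\]
We call $R$ \emph{balanced} if this is a rank-one block matrix for all
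$I$ and $J$. The language $\Gamma$ is \emph{strongly balanced} if
every pp-definable relation is balanced.

\begin{remark}
In~\cite{DR}, the sets $I$, $J$ and $V\setminus(I\cup J)$ must
partition $V$ into three non-empty parts. This gives the same class of
languages. If $I$ or $J$ is empty, then $M$ has only one row or column
and \eqref{eq:rows} is trivial. Otherwise, we can use equality to add
fresh copies of $I$ and of $J$, and index the same matrix by the copies.
\end{remark}

\subsection{Polymorphisms}

An operation $D^k\to D$ \emph{preserves} a relation $R$ if, applied
coordinatewise to any $k$ tuples of $R$, it gives a tuple of $R$. It
is a \emph{polymorphism} of $\Gamma$ if it preserves every
$H\in\Gamma$. A polymorphism preserves each $R_\Phi$, because it
preserves each constraint. It also preserves projections of $R_\Phi$,
because we can apply it to solutions that extend the given tuples. A
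ternary polymorphism $\ph$ is \emph{Mal'tsev} if
$\ph(a,a,b)=\ph(b,a,a)=b$ for all $a,b\in D$.

We identify a map $\sigma\colon V\to D^4$ with the quadruple of its
components $\sigma_1,\dots,\sigma_4\in D^V$, and write $\sigma\in R^4$
if all four lie in $R$. A map $\pi\colon D^4\to D^4$ \emph{preserves}
$R$ if $\sigma\in R^4$ implies $\pi\circ\sigma\in R^4$. This is the
same as saying that each of the four components of $\pi$ preserves
$R$.

\subsection{Complexity}

As in~\cite{DR}, $\nump$-completeness refers to polynomial-time Turing
reductions. Clearly $\ncsp\in\nump$. We use the following classical
result.

\begin{theorem}[Provan and Ball~\cite{PB}]\label{thm:bis}
Counting the independent sets of a bipartite graph is
$\nump$-complete.
\end{theorem}


\section{Balanced relations}
\label{sec:balance}

We begin by writing \eqref{eq:rows} as an identity.

\begin{lemma}\label{lem:identity}
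A non-negative matrix $M$ is a rank-one block matrix if, and only if,
for all rows $a,b$ and columns $c,d$,
\begin{equation}\label{eq:four}
  M(a,c)\,M(a,d)\,M(a,c)\,M(b,d)=M(a,c)\,M(a,d)\,M(a,d)\,M(b,c).
\end{equation}
\end{lemma}
\begin{proof}
Assume \eqref{eq:rows}. Both sides of \eqref{eq:four} vanish if
$M(a,c)M(a,d)=0$ or if $M(b,c)=M(b,d)=0$. Otherwise, rows $a$ and $b$
are positive in a common column, so they are proportional and
\begin{equation}\label{eq:minor}
  M(a,c)\,M(b,d)=M(a,d)\,M(b,c),
\end{equation}
which gives \eqref{eq:four}.

Conversely, assume \eqref{eq:four} and let rows $a$ and $b$ be
positive in column $c$. We must prove \eqref{eq:minor} for every $d$.
If $M(a,d)>0$, it follows by cancellation. If $M(b,d)>0$, it follows
in the same way with $a$ and $b$ interchanged. Otherwise, both sides
vanish.
\end{proof}

Let $M$ be the balance matrix of $R$ for $I$ and $J$, and fix rows
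$\ba,\bb$ and columns $\bc,\bd$. The two sides of \eqref{eq:four} are
then the sizes of the sets $L(R)$ and $L'(R)$ of quadruples
$\sigma\in R^4$ with the following restrictions to $I$ and $J$.
\[
  L(R):\quad
  \begin{array}{c|cc}
     & I & J\\\hline
    \sigma_1&\ba&\bc\\ \sigma_2&\ba&\bd\\
    \sigma_3&\ba&\bc\\ \sigma_4&\bb&\bd
  \end{array}
  \qquad\qquad
  L'(R):\quad
  \begin{array}{c|cc}
     & I & J\\\hline
    \sigma_1&\ba&\bc\\ \sigma_2&\ba&\bd\\
    \sigma_3&\ba&\bd\\ \sigma_4&\bb&\bc
  \end{array}
\]
This suggests our main definition. An \emph{exchange map} for $\Gamma$
is a permutation $\pi$ of $D^4$ that preserves every $H\in\Gamma$ and
satisfies
\begin{equation}\label{eq:exchange}
  \pi(a,a,a,b)=(a,a,a,b),\qquad \pi(c,d,c,d)=(c,d,d,c)
  \qquad(a,b,c,d\in D).
\end{equation}
For example, if $D$ is a group and each $H\in\Gamma$ is a coset of a
subgroup of a power of $D$, then
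$\pi(x,y,z,w)=(x,\,y,\,zx^{-1}y,\,wy^{-1}x)$ is an exchange map.

\begin{theorem}\label{thm:exchange}
The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $\Gamma$ is strongly balanced.
\item $R_\Phi$ is balanced for every $\Gamma$-formula $\Phi$.
\item $\Gamma$ has an exchange map.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (a) implies (b).

Assume (b). Let $\Phi$ be the formula on the variable set $V=D^4$ that
has the constraint $H(v_1,\dots,v_r)$ whenever $H\in\Gamma$ and
$(v_1,\dots,v_r)$, viewed as a map $[r]\to D^4$, lies in $H^4$. Thus
$R_\Phi^4$ is exactly the set of maps $D^4\to D^4$ that preserve every
$H\in\Gamma$. Put
\[
  I=\{(a,a,a,b):a,b\in D\},\qquad J=\{(c,d,c,d):c,d\in D\}.
\]
The identity map of $D^4$ has the form $(\ba,\ba,\ba,\bb)$ on $I$ and
$(\bc,\bd,\bc,\bd)$ on $J$, for certain $\ba,\bb\in D^I$ and
$\bc,\bd\in D^J$. With these choices, $L(R_\Phi)$ contains the
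identity map, and every member of $L'(R_\Phi)$ satisfies
\eqref{eq:exchange}.

For a set $T$ of pairs of distinct variables, let $\Phi_T$ be $\Phi$
together with the constraints $u=v$ for $\{u,v\}\in T$. By
inclusion--exclusion, the numbers of injective maps in $L(R_\Phi)$ and
in $L'(R_\Phi)$ are, respectively,
\[
  \sum_T(-1)^{|T|}\,|L(R_{\Phi_T})|
  \qquad\text{and}\qquad
  \sum_T(-1)^{|T|}\,|L'(R_{\Phi_T})|.
\]
By (b) and Lemma~\ref{lem:identity}, these sums agree term by term.
The first is positive, so $L'(R_\Phi)$ contains an injective map. This
is an exchange map, proving (c).

Finally, let $\pi$ be an exchange map and let $R$ be pp-definable, so
that $\pi$ preserves $R$. For any $I,J,\ba,\bb,\bc,\bd$, the map
$\sigma\mapsto\pi\circ\sigma$ is injective and, by
\eqref{eq:exchange}, sends $L(R)$ into $L'(R)$. So the left side of
\eqref{eq:four} is at most the right side. Interchanging $\bc$ and
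$\bd$ interchanges the two sides, so they are equal. Hence (a) holds,
by Lemma~\ref{lem:identity}.
\end{proof}

\begin{corollary}\label{cor:maltsev}
A strongly balanced language has a Mal'tsev polymorphism.
\end{corollary}
\begin{proof}
Let $\ph(x,y,z)$ be the fourth component of $\pi(x,y,x,z)$, where
$\pi$ is an exchange map. This is a polymorphism, and
\eqref{eq:exchange} gives $\ph(a,a,b)=b$ and $\ph(c,d,d)=c$.
\end{proof}


\section{Constructing a frame}
\label{sec:frame}

In this section, $\Gamma$ has a Mal'tsev polymorphism $\ph$, and
$R=R_\Phi\subseteq D^n$ with $n\geq1$. A \emph{frame} for $R$ consists
of
\begin{enumerate}[label=(\roman*),nosep]
\item a tuple $\bt^{i,a}\in R$ with $i$th entry $a$, for each
  $i\in[n]$ and $a\in\pr_iR$; and
\item a tuple $\bt^{i,a,b}\in R$ beginning with $(\bt^{i,a}_{<i},b)$,
  for each such $i,a$ and each $b\in D$ for which $R$ contains such a
  tuple.
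\end{enumerate}
This is a variant of the frames of~\cite{DR} and the compact
representations of~\cite{BD06}. It has $\bigO(n)$ tuples, and is empty
only if $R$ is empty. Each $\bt^{i,a,b}$ gives a \emph{move of level
$i$}, the map
\[
  \bx\mapsto\ph(\bx,\bt^{i,a},\bt^{i,a,b}).
\]
The next two lemmas follow Lagerkvist~\cite{Lagerkvist}.

\begin{lemma}\label{lem:moves}
Let $\bx\in R$ and $i\in[n]$. The tuples reachable from $\bx$ by moves
of level at least $i$ are exactly the $\by\in R$ with
$\by_{<i}=\bx_{<i}$.
\end{lemma}
\begin{proof}
Moves send $R$ into $R$. A move of level $j$ does not change the first
$j-1$ entries, because $\ph(c,d,d)=c$.

Conversely, suppose that $\by\in R$ first differs from $\bx$ at
position $j\geq i$, and let $a=x_j$ and $b=y_j$. The tuple
$\ph(\bt^{j,a},\bx,\by)\in R$ begins with $(\bt^{j,a}_{<j},b)$, so the
frame has a tuple $\bt^{j,a,b}$. Since $\ph(a,a,b)=b$, the
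corresponding move takes $\bx$ to a tuple that agrees with $\by$ in
its first $j$ entries. Repeating this, we reach $\by$.
\end{proof}

\begin{lemma}\label{lem:frame}
If $\Phi$ has $n$ variables and $m\geq1$ constraints, a frame for
$R_\Phi$ can be constructed in time $\bigO(mn^2)$.
\end{lemma}
\begin{proof}
For a frame of $D^n$, let $\bt^{i,a}$ have $a$ in position $i$ and
some fixed value elsewhere, and put $\bt^{i,a,b}=\bt^{i,b}$. We now
add the constraints in turn. Suppose that we have a frame for $R$, and
let $R'\subseteq R$ be obtained by adding a constraint on the set $K$
of variables. We may assume that $R\neq\emptyset$.

Fix $i\in[n]$ and put $I=K\cup\{i\}$. Given $\bx\in R$ and $j\in[n]$,
we can \emph{search from $\bx$ at level $j$}, as follows. Start a list
with $\bx$. Apply each move of level at least $j$ to each member of
the list, and append the result whenever its restriction to $I$ is
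new. Moves act coordinatewise, so the restrictions in the final list
are closed under these moves. By Lemma~\ref{lem:moves}, the list
therefore consists of tuples $\by\in R$ with $\by_{<j}=\bx_{<j}$, one
for each value that $\by_I$ takes on such tuples. There are at most
$q^{|I|}=\bigO(1)$ of them, and $\bigO(n)$ moves. So a search takes
time $\bigO(n)$, if we compute a whole tuple only when it is to be
appended.

Now $\by_I$ determines both $y_i$ and whether $\by\in R'$. Hence a
search at level~$1$, from any tuple of the old frame, finds the tuples
$\bt^{i,a}$ of a frame for $R'$. A search at level $i$ from each new
$\bt^{i,a}$ then finds the new tuples $\bt^{i,a,b}$. Over all $i$,
this is $\bigO(n)$ searches for each constraint.
\end{proof}


\section{Counting problems}
\label{sec:counting}

We now prepare for the hardness proof, starting with a standard form
of interpolation.

\begin{lemma}\label{lem:vandermonde}
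Fix $k$. Let $\Lambda_1,\dots,\Lambda_k$ be given finite sets of
positive integers, and let
\[
  Z(p_1,\dots,p_k)=\sum_{\bw\in\Lambda_1\times\dots\times\Lambda_k}
     c(\bw)\,w_1^{p_1}\cdots w_k^{p_k}.
\]
The integers $c(\bw)$ can be computed in polynomial time from the
values of $Z$ with $1\leq p_j\leq|\Lambda_j|$ for all $j\in[k]$.
\end{lemma}
\begin{proof}
The matrix of this linear system is a Kronecker product of $k$
non-singular Vandermonde matrices.
\end{proof}

Fix a $\Gamma$-formula $\Phi$, and let $M$ be the balance matrix of
$R_\Phi$ for some sets $I$ and $J$. Let $G=MM^{\mathsf T}$ be the
matrix of inner products of its rows, and let $A\subseteq D^I$ index
the non-zero rows. Define
\[
  C(a,b)=\frac{G(a,b)^2}{G(a,a)\,G(b,b)}\qquad(a,b\in A).
\]
Say that $a,b\in A$ are in the same \emph{class} if their rows are
proportional. Then $C(a,b)$ depends only on the classes of $a$ and
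$b$. By the Cauchy--Schwarz inequality, $0\leq C(a,b)\leq1$, and
$C(a,b)=1$ exactly when the classes are the same.

If $E$ is a multiset of edges, possibly with loops, on a vertex set
$X$, we write
\[
  G_E(\sigma)=\prod_{uv\in E}G\big(\sigma(u),\sigma(v)\big)
  \qquad(\sigma\colon X\to D^I),
\]
and define $C_E(\sigma)$ in the same way for $\sigma\colon X\to A$.

\begin{lemma}\label{lem:oracle}
Suppose we are given multisets $E$ and $F$ of edges that together
cover $X$, and positive rationals $\alpha$ and $\beta$. With an oracle
for $\ncsp$, we can count in polynomial time the maps
$\sigma\colon X\to A$ such that $C_E(\sigma)=\alpha$ and
$C_F(\sigma)=\beta$.
\end{lemma}
\begin{proof}
First, the oracle gives $\sum_\sigma G_{E'}(\sigma)$ for any multiset
$E'$ of edges on $X$. To see this, give each vertex a block of
variables indexed by $I$. For each edge $uv$, take two fresh copies of
$\Phi$ and equate their $J$-variables. Equate the $I$-variables of one
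copy with the block of $u$, and those of the other with the block of
$v$. An assignment $\sigma$ to the blocks then extends to exactly
$G_{E'}(\sigma)$ solutions.

Let $E_1$ contain two copies of each edge of $E$, and let $E_2$
contain a loop at $u$ and a loop at $v$ for each edge $uv$ of $E$.
Form $E_3$ and $E_4$ from $F$ in the same way. For $\sigma\colon X\to A$,
we have
\[
  C_E(\sigma)=G_{E_1}(\sigma)/G_{E_2}(\sigma),\qquad
  C_F(\sigma)=G_{E_3}(\sigma)/G_{E_4}(\sigma),
\]
while $G_{E_2}(\sigma)G_{E_4}(\sigma)=0$ if $\sigma$ takes a value
outside $A$. Taking $p_j\geq1$ copies of each $E_j$, we can compute
\[
  Z(p_1,\dots,p_4)=\sum_{\sigma\colon X\to D^I}\ \prod_{j=1}^4
     G_{E_j}(\sigma)^{p_j}.
\]
Let $\Lambda_j$ be the set of products of $|E_j|$ positive entries of
$G$. Since $G$ is fixed, $\Lambda_j$ can be listed in polynomial time.
Lemma~\ref{lem:vandermonde} now gives, for each
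$\bw\in\Lambda_1\times\dots\times\Lambda_4$, the number of $\sigma$
with $G_{E_j}(\sigma)=w_j$ for all $j$. We add these numbers over the
$\bw$ with $w_1/w_2=\alpha$ and $w_3/w_4=\beta$.
\end{proof}


\section{The dichotomy theorem}
\label{sec:dichotomy}

We can now prove the main theorem of~\cite{DR}.

\begin{theorem}[Dyer and Richerby~\cite{DR}]\label{thm:main}
The problem $\ncsp$ is in $\fp$ when $\Gamma$ is strongly balanced,
and is $\nump$-complete when it is not. Deciding whether a given
language is strongly balanced is in $\np$.
\end{theorem}
\begin{proof}
Tractability follows from Corollary~\ref{cor:maltsev},
Lemma~\ref{lem:frame} and Lemma~\ref{lem:count} below. Hardness is
Lemma~\ref{lem:hard}, and membership in $\np$ is
Theorem~\ref{thm:np}.
\end{proof}

\begin{lemma}\label{lem:hard}
For every language $\Gamma$ that is not strongly balanced, $\ncsp$ is
$\nump$-hard.
\end{lemma}
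\begin{proof}
By Theorem~\ref{thm:exchange}, some $R_\Phi$ has a balance matrix $M$
that violates \eqref{eq:rows}. Define $A$ and $C$ from $M$ as in
Section~\ref{sec:counting}. Two rows of $M$ are neither orthogonal nor
proportional, so $C$ has an entry strictly between $0$ and $1$. Let
$\lambda$ be the largest such entry. Thus $C(a,b)\leq\lambda$ whenever
$a$ and $b$ are in different classes.

We reduce from the problem of Theorem~\ref{thm:bis}. Let $B$ be a
bipartite graph with parts $U$ and $W$, having $n$ vertices and
$m\geq1$ edges. An isolated vertex simply doubles the number of
independent sets, so we may assume there are none. Add new vertices
$s$ and $t$. For $p\geq1$, let $E$ consist of
\begin{enumerate}[label=(\roman*),nosep]
\item a path with edges $su$, $uw$, $wt$ for each edge $uw$ of $B$,
  where $u\in U$ and $w\in W$, keeping repeated edges with their
  multiplicities; and
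\item edges from each vertex of $B$ to $p-1$ new leaves of its own.
\end{enumerate}
By Lemma~\ref{lem:oracle}, with $F=\{st\}$, we can compute the number
$Z(p)$ of maps $\sigma$ from the vertices to $A$ such that
\[
  C\big(\sigma(s),\sigma(t)\big)=\lambda
  \qquad\text{and}\qquad C_E(\sigma)=\lambda^m.
\]

Fix $\sigma(s)=a$ and $\sigma(t)=b$ with $C(a,b)=\lambda$, and let
$P\neq Q$ be the classes of $a$ and $b$. The class must change along
each of the $m$ paths. A path contributes exactly $\lambda$ to
$C_E(\sigma)$ if the class changes once, and at most
$\lambda^2<\lambda$ otherwise. The edge to a leaf contributes at most
$1$, with equality only if its ends are in the same class. Therefore
$C_E(\sigma)=\lambda^m$ if, and only if, each leaf has the class of
its neighbour and the classes along each path are
\[
  PPPQ,\qquad PPQQ\qquad\text{or}\qquad PQQQ.
\]
The condition on the paths says precisely that every vertex of $B$ has
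class $P$ or $Q$, and that
\[
  S=\{u\in U:\sigma(u)\in Q\}\cup\{w\in W:\sigma(w)\in P\}
\]
is independent in $B$. Each independent set $S$ determines all the
classes. It puts $h(S)=|U\setminus S|+|W\cap S|$ vertices of $B$ in
$P$, and the rest in $Q$. Each vertex of $B$ and its $p-1$ leaves may
take any values in their class, so
\[
  Z(p)=\sum_{(a,b):\,C(a,b)=\lambda}\ \ \sum_{S\text{ independent}}
       \big(|P|^{h(S)}\,|Q|^{\,n-h(S)}\big)^p.
\]
The numbers in parentheses lie in the set
$\{k^h\ell^{\,n-h}:1\leq k,\ell\leq|A|,\ 0\leq h\leq n\}$, which has
size $\bigO(n)$. By Lemma~\ref{lem:vandermonde}, we can find how often
each occurs, and hence the total number of terms in the double sum.
Dividing by the number of pairs $(a,b)$ with $C(a,b)=\lambda$ gives
the number of independent sets of $B$.
\end{proof}

\subsection{The counting algorithm}

The product formula in the next proof is the unweighted case of that
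of Cai, Chen and Lu~\cite{CCL}.

\begin{lemma}\label{lem:count}
Given a frame for a balanced relation $R\subseteq D^n$, we can compute
$|R|$ using $\bigO(n^2)$ arithmetic operations on rationals of
$\bigO(n)$ bits.
\end{lemma}
\begin{proof}
If the frame is empty, then $|R|=0$. Otherwise, for $\bx\in R$ and
$0\leq i\leq n$, let $N_i(\bx)$ be the number of tuples of $R$ that
agree with $\bx$ in their first $i$ entries. Thus $N_0(\bx)=|R|$ and
$N_n(\bx)=1$.

For $i\in[n]$, consider the balance matrix with $I=[i-1]$ and
$J=\{i\}$. Its entry in row $\bx_{<i}$ and column $x_i$ is $N_i(\bx)$,
and the sum of that row is $N_{i-1}(\bx)$. By \eqref{eq:rows}, the
ratio $N_{i-1}(\bx)/N_i(\bx)$ therefore takes the same value
$\rho_i(a)$ for all $\bx\in R$ with $x_i=a$. Multiplying these ratios
gives
\begin{equation}\label{eq:product}
  N_i(\bx)=\prod_{j=i+1}^n\rho_j(x_j)\qquad(\bx\in R,\ 0\leq i\leq n).
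\end{equation}
Also, classifying the tuples that begin with $\bt^{i,a}_{<i}$ by their
$i$th entry gives
\begin{equation}\label{eq:ratio}
  \rho_i(a)=\frac{\sum_bN_i(\bt^{i,a,b})}{N_i(\bt^{i,a})}\,,
\end{equation}
where the sum is over those $b$ for which the frame has a tuple
$\bt^{i,a,b}$.

Equations \eqref{eq:product} and \eqref{eq:ratio} give $\rho_i$ from
$\rho_{i+1},\dots,\rho_n$ in $\bigO(n)$ operations. So we compute
$\rho_n,\dots,\rho_1$ in turn, and then $|R|=N_0(\bx)$ for any tuple
$\bx$ of the frame. If products are formed from $j=n$ downwards, every
number that we use is a ratio of integers that are at most $q^n$.
\end{proof}

\begin{remark}
The whole algorithm takes $\bigO(mn^2)$ steps to build the frame,
followed by $\bigO(n^2)$ arithmetic operations. The bounds given
in~\cite{DR} for these stages are $\bigO(mn^4)$ and $\bigO(n^5)$.
\end{remark}


\section{Decidability}
\label{sec:decide}

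It remains to consider the problem \textsc{Strong Balance}, which asks
whether a given language $\Gamma$ on a given domain $D$ is strongly
balanced. Each relation is presented as a list of its tuples. Since
$\Gamma$ contains equality, the input has size at least $q$.

\begin{theorem}\label{thm:np}
\textsc{Strong Balance} belongs to $\np$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:exchange}, it suffices to guess an exchange map,
which is a table with $q^4$ entries. We check that it is a permutation
satisfying \eqref{eq:exchange} and, for each $H\in\Gamma$, that it
sends each of the $|H|^4$ members of $H^4$ into $H^4$. All of this
takes polynomial time.
\end{proof}

No complexity-theoretic assumption is needed here, because
Theorem~\ref{thm:exchange} was proved independently of the dichotomy.


\section{Conclusions}
\label{sec:conclude}

The effective dichotomy follows from one inclusion--exclusion
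argument, one reduction from independent sets, and a short algorithm.
We leave two questions. First, finding an exchange map is a single
isomorphism test, between two copies of the fourth power of
$(D,\Gamma)$ with some elements marked. Can this test be done in
polynomial time? Second, is there a comparably simple certificate for
complex weights? The criterion of~\cite{CC} is decidable~\cite{LM},
but our proof does not apply to it, since both the rank-one condition
and the existence of a Mal'tsev polymorphism are used here in a
setting without cancellation.


\end{document}
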